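\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Up}{\mathrm{Up}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\title[Smooth Cartwright--Sturmfels Hilbert schemes]
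{Smooth Cartwright--Sturmfels Hilbert schemes in arbitrary Picard rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A multigraded Hilbert scheme of the Cox ring of a product of $r$ projective
spaces is called Cartwright--Sturmfels when all its points are radical ideals.
Ramkumar and Sammartano proved that these schemes are smooth for $r\le2$, and
asked which of them are smooth in general. We answer this question for every $r$,
by a combinatorial criterion that does not depend on the characteristic. For
$r=3$ the criterion reduces to two forbidden configurations. We also list the
polynomial rings all of whose Cartwright--Sturmfels Hilbert schemes are smooth.
\end{abstract}

\maketitle

\section{Introduction}

The multigraded Hilbert schemes of Haiman and Sturmfels \cite{HS} are the
parameter spaces of homogeneous ideals with a prescribed Hilbert function. A
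basic problem about any class of such spaces is to find its smooth members. It
was solved for the Hilbert schemes of projective space in \cite{SS}, and for Quot
schemes in \cite{SSS}. Products of projective spaces are much less understood:
already the Hilbert schemes of $\mathbb P^2\times\mathbb P^1$ can be disconnected
\cite{CR}.

Let $\kk$ be an algebraically closed field, let $n_1,\dots,n_r\ge1$, and let
\[
S=\kk[x_{i,j}\,:\,1\le i\le r,\ 0\le j<n_i],\qquad \deg x_{i,j}=e_i\in\mathbb Z^r .
\]
This is the Cox ring of $\mathbb P^{n_1-1}\times\dots\times\mathbb P^{n_r-1}$.
We allow factors $\mathbb P^0$, and still call $r$ the Picard rank. Building on
work of Brion \cite{Br}, of Cartwright and Sturmfels \cite{CS}, and of Conca,
De Negri and Gorla \cite{CDG15,CDG20}, Ramkumar and Sammartano \cite{RS} singled
out the following class.

\begin{definition}
A nonempty multigraded Hilbert scheme $\cH$ of $S$ is
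\textbf{Cartwright--Sturmfels} if every ideal in $\cH$ is radical.
\end{definition}

The main theorem of \cite{RS} states that such a scheme is smooth and irreducible
when $r\le 2$. This fails in higher rank: the Hilbert scheme of the diagonal is
reducible for $(\mathbb P^2)^3$ and singular for $(\mathbb P^1)^4$ \cite{CS}. The
classification of the smooth Cartwright--Sturmfels Hilbert schemes is posed as
\cite[Question 7.2]{RS}, and our main theorem settles it. Each of these schemes
has a single Borel-fixed point, which is encoded by an order ideal $D$ in the box
$\prod_i\{0,\dots,n_i\}$.

\begin{thm}\label{Main}
Let $r$ be arbitrary. A Cartwright--Sturmfels Hilbert scheme of $S$ is smooth if
and only if its order ideal $D$ satisfies the combinatorial conditions
\textup{(C1)}, \textup{(C2)} and \textup{(C3)} of Definition~\ref{Conditions}. In
this case it is irreducible. In particular, smoothness depends only on the
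Hilbert function, and not on $\kk$.
\end{thm}

The conditions are statements about paths of subboxes, and one ingredient in them
is defined by a finite recursion. They hold automatically for $r\le2$, which
gives a new proof of the theorem of \cite{RS} (Example~\ref{RankTwo}). For $r=3$
the recursion can be eliminated, and two forbidden configurations remain
(Theorem~\ref{RankThree}). We also determine exactly which rings satisfy the
conclusion of \cite[Theorem 1.2]{RS}.

\begin{thm}\label{Rings}
Assume $n_1\ge\dots\ge n_r$. All Cartwright--Sturmfels Hilbert schemes of $S$ are
smooth if and only if $r\le2$ or $(n_1,\dots,n_r)$ is one of
\[
(n,1,1),\qquad(2,2,1),\qquad(2,2,2),\qquad(2,1,\dots,1),\qquad(1,\dots,1).
\]
\end{thm}

Thus, when all factors have positive dimension, the only case beyond $r\le2$ is
$(\mathbb P^1)^3$.

As in \cite{RS}, we work at the Borel-fixed point and use the torus weights. The
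proof there compares the tangent space with the dimension of an explicit family.
We study the obstructions instead, and the key point is that it suffices to
consider obstructions that are eigenvectors of the Borel group. Some of our tools
adapt known ideas. The commutation equations of Section~\ref{SecLocal} are
analogous to those for border bases \cite{Mo}. The syzygy computations in
Lemmas~\ref{Tangent}, \ref{Weights} and \ref{Extremal} follow the pattern of the
description of cotangent cohomology of Stanley--Reisner rings by Altmann and
Christophersen \cite{AC}. Our diagrams with one direction are configurations of
subspaces of the kind that model Bott--Samelson varieties \cite{Ma,Va}.

\section{Local equations}\label{SecLocal}

In this section, we write down equations for a Cartwright--Sturmfels Hilbert
scheme $\cH$ near its Borel-fixed point.

The Borel group $B$ sends each $x_{i,j}$ into the span of
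$x_{i,0},\dots,x_{i,j}$. We use two known facts. Multigraded Hilbert schemes of
$S$ are projective \cite{HS}. Such a scheme is Cartwright--Sturmfels if and only
if it contains a radical Borel-fixed ideal $J$, and then $J$ is its only
Borel-fixed point (\cite[Theorem 3.5]{CDG15}, see also \cite[Section 4]{RS}). By
the Borel fixed point theorem, $\cH$ is connected, and it is smooth if and only
if it is smooth at $J$.

\begin{notation}[The order ideal]
Put $x_{i,n_i}=1$ and $\cB=\prod_i\{0,\dots,n_i\}$, ordered componentwise. For
$c\in\cB$ let $\bx_c=\prod_ix_{i,c_i}$, and let $c[i\to w]$ be $c$ with its $i$-th
coordinate replaced by $w$. Set
\[
D=\{c\in\cB\,:\,\bx_c\in J\}.
\]
The \textbf{index} of a monomial is the smallest $c$ such that $\bx_c$ divides
it. The minimal primes of $J$ are generated by initial strings of the blocks of
variables. Hence $D$ is an order ideal, and a monomial lies in $J$ exactly when
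its index lies in $D$. The other monomials are \textbf{standard}.

We present $J$ by generators $[c]\mapsto\bx_c$ for $c\in D$, and write
$\sigma(c,c')=(\mu/\bx_c)[c]-(\mu/\bx_{c'})[c']$, where
$\mu=\mathrm{lcm}(\bx_c,\bx_{c'})$. This syzygy is \textbf{elementary} if $c$ and
$c'$ differ in one coordinate. The elementary syzygies generate all syzygies,
because any $c\in D$ with $\bx_c$ dividing a given monomial can be lowered to the
index of that monomial one coordinate at a time.
\end{notation}

\begin{notation}[Weights]
A map has \textbf{weight} $\theta$, a Laurent monomial, if it multiplies monomial
degrees by $\theta$. A weight is \textbf{positive} if it is a nonempty product of
weights $x_{i,j+1}/x_{i,j}$ with $j+1<n_i$. We write $c\prec c'$ if
$\bx_{c'}/\bx_c$ is positive. A \textbf{deformation} of $J$ over a $\kk$-algebra
$R$ is an ideal of $S\otimes R$ generated by elements
\begin{equation}\label{Triangular}
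f_c=\bx_c-\sum_{c'\notin D,\ c\prec c'}p(c,c')\,\bx_{c'}\qquad(c\in D),
\end{equation}
such that the standard monomials are an $R$-basis of the quotient.
\end{notation}

Fix elements \eqref{Triangular} and a block $i$. Let $m$ range over the monomials
of degree $0$ in block $i$ and of degree at most $1$ in each other block. For
$0\le w\le n_i$, define an operator $X_w$, linear over $R$ and over the variables
of block $i$, by
\[
X_w(m)=\begin{cases}x_{i,w}m&\text{if $x_{i,w}m$ is standard},\\
x_{i,w}m-f_c&\text{if $x_{i,w}m=\bx_c$ with $c\in D$.}\end{cases}
\]

\begin{prop}\label{Chart}
The elements \eqref{Triangular} define a deformation if and only if, for each
block, the operators $X_w$ commute. These equations define a ring $\cO$, graded
by giving $p(c,c')$ the weight $\bx_{c'}/\bx_c$, whose completion at the origin
is the completed local ring of $\cH$ at $J$. Hence $\cH$ is smooth if and only if
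$\cO$ is a polynomial ring.
\end{prop}

\begin{proof}
The operators never lower an index in the other blocks, so $X_wX_{w'}(m)$ is a
combination of standard monomials. The S-polynomial of the elementary syzygy of
degree $x_{i,w}x_{i,w'}m$ reduces to $\pm[X_w,X_{w'}](m)$, and every such
commutator lies in the ideal. Buchberger's criterion gives the first claim.

Let $\tau\in\mathrm{Hom}(J,S/J)_0$ be a weight vector such that $\tau(\bx_c)$ is a
nonzero multiple of $\bx_{c'}$, and suppose $c'_i<c_i$. Then
$\tau(\bx_{c[i\to c'_i]})=0$ for weight reasons, so $x_{i,c_i'}\tau(\bx_c)=0$.
This is absurd, since $x_{i,c'_i}\bx_{c'}$ is standard. Thus all tangent weights
are positive, and a function of non-positive weight vanishing at $J$ is zero in
the completed local ring. Therefore every flat homogeneous deformation over an
Artinian local ring has the shape \eqref{Triangular}. The last claim holds because
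$\cO$ is positively graded.
\end{proof}

\section{Cells and the combinatorial conditions}\label{SecCells}

In this section, we state the conditions of Theorem~\ref{Main}. Everything here
depends only on $D$.

\begin{definition}[Cells]
A \textbf{cell} is an interval $Q=[u,v]\subseteq\cB$ with $u=v$ or $u\prec v$.
Its \textbf{directions} form the set $A(Q)=\{i:u_i<v_i\}$. For
$\emptyset\ne A'\subseteq A(Q)$, the \textbf{face} $Q_{A'}$ is obtained by
replacing $v_i$ with $u_i$ for $i\notin A'$. The cell is \textbf{proper} if
$u\in D$ and $v\notin D$. Two cells are \textbf{adjacent} if they differ by a
translation by $\pm e_j$ with $j\notin A(Q)$. A \textbf{path} is a sequence of
proper cells in which consecutive ones are adjacent.

A \textbf{segment} is a cell with one direction, and its \textbf{height} is
$|D\cap Q|$.
\end{definition}

\begin{definition}[Forms]
A \textbf{form} is a proper cell $G=[u,v]$ with $D\cap G=\{u\}$. Its
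\textbf{class} $[G]$ consists of the forms joined to $G$ by a path of forms. The
\textbf{neighbors} of $G$ are the proper cells of the following two kinds, where
$[u',v']$ ranges over $[G]$:
\begin{enumerate}
\item[(a)] $[u'-e_j,\,v'-e_j]$ with $j\notin A(G)$, provided it is not a form;
\item[(b)] $\big[u'[i\to u'_i-1],\,v'[i\to u'_i-1]\big]$ with $i\in A(G)$.
\end{enumerate}
Let $Q$ be a neighbor with smallest element $t$, and put
$A'=\{i\in A(Q):t+e_i\notin D\}$. This is a proper subset of $A(G)$. If it is
nonempty, we say that $G$ \textbf{splits}, with \textbf{factors} $G_{A'}$ and
$G_{A(G)\setminus A'}$. If this happens for no neighbor, $G$ is \textbf{unsplit}.

A form is \textbf{linear} if it is a segment. In that case $\Up(G)$ is the set of
segments outside $[G]$ that can be reached from $G$ by a path along which the
height never decreases.
\end{definition}

As we shall see, a proper cell determines a subscheme of a product of projective
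spaces. A form determines a hypersurface, which has to contain the subschemes of
its neighbors, and whose equation factors if the form splits. The next definition
records when a point is forced to lie on one of these subschemes.

\begin{definition}[Markings]\label{LiesOn}
A proper cell $Q=[u,v]$ is \textbf{pinned} in direction $i$ if $i\in A(Q)$ and
$v-e_i\in D$. The form $[v-e_i,v]$ is then its $i$-th \textbf{pin}. A
\textbf{marking} of a set $A$ of directions is a tuple
$\varphi=(\varphi_i)_{i\in A}$, where $\varphi_i$ is a pin in direction $i$. For a
proper cell $Q=[u,v]$ with $A(Q)\subseteq A$, the relation ``$\varphi$
\textbf{lies on} $Q$'' is defined as follows.
\begin{enumerate}
\item If $Q$ is not a form, it means that $\varphi$ lies on the form $[c,v]$ for
every maximal element $c$ of $D\cap Q$.
\item If $Q$ is a form, it means that some $\varphi_i$ belongs to $[Q]$, or
$\varphi$ lies on a neighbor of $Q$, or $\varphi$ lies on a factor of $Q$.
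\end{enumerate}
The recursion terminates, since each step either decreases $|Q|$ or passes from a
form to a cell of the same size that is not a form.
\end{definition}

\begin{remark}\label{Segments}
Let $Q$ be a proper segment in direction $i$, and let $\varphi_i$ be the pin of a
segment $M$ with the same $i$-th interval. Unwinding the recursion, $\varphi$ lies
on $Q$ if and only if there is a path from $Q$ to $M$ along which the height never
decreases.
\end{remark}

\begin{definition}\label{Conditions}
We consider the following conditions on $D$.
\begin{enumerate}
\item[(C1)] Let $Q,Q'$ be neighbors of a linear form $G$. Suppose that they are
joined by a path avoiding $[G]$, or that $G$ is a face of an unsplit form with two
directions. Then $Q$ and $Q'$ are joined by a path in $\Up(G)$.
\item[(C2)] Suppose that a form $G$ splits with factors $G',G''$, and that a
neighbor $Q$ is pinned in all directions of $G$. Then the marking given by the pins
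of $Q$ lies on $G'$ or on $G''$.
\item[(C3)] Let $G$ be an unsplit form with at least two directions. Call two
neighbors $Q,Q'$ \textbf{linked} if there is a direction of $G$ in which neither
is pinned, or if some marking of $A(G)$ made of pins of $Q$ and $Q'$ lies on both.
Then any two neighbors of $G$ are connected by a chain of links.
\end{enumerate}
\end{definition}

\begin{example}\label{RankTwo}
Let $r\le2$. A linear form has at most one neighbor, so (C1) holds. A form with
two directions has at most two neighbors, and they are segments in different
directions, so (C2) is vacuous. If both are pinned, their two pins form a marking
that lies on both, by Remark~\ref{Segments}. Thus (C3) holds.
\end{example}

\begin{example}\label{Singular}
Each condition can fail. We name the blocks by different letters.
\begin{enumerate}
\item For $(n_i)=(3,1,1,1)$, let
$J=(x_0z_i,\ x_1z_iz_j,\ x_2z_1z_2z_3: i\ne j)$. The proper segments with
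$x$-interval $[0,2]$ form a hexagon, with heights alternating between $1$ and $2$.
For a segment $G$ of height $1$, the set $\Up(G)$ consists of two nonadjacent
segments, so (C1) fails.
\item For $(n_i)=(3,2,1)$, let $J=(x_0y_0,x_1y_0,x_0y_1z,x_1y_1z,x_2y_0z)$. The
form $[(1,0,1),(2,1,1)]$ is split by its neighbor $[(0,0,1),(0,1,1)]$. Its neighbor
$[(1,0,0),(2,1,0)]$ is pinned in both directions. The two factors have no
neighbors, and their classes do not contain these pins, so (C2) fails.
\item For $(n_i)=(2,2,1,1)$, let $J=(x_0y_0,x_0z,y_0z,x_0w,y_0w,zw)$. The form
$[(0,0,1,1),(1,1,1,1)]$ is unsplit and has two neighbors. Both are pinned in both
directions, and their pins lie in different classes, so (C3) fails.
\end{enumerate}
\end{example}

\section{Windows and diagrams}\label{SecWindows}

In this section, we cut the ring $\cO$ into pieces, each of which parameterizes a
configuration of subspaces of a tensor product.

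\begin{notation}
Let $\Pi=\prod_{i\in A}[0,N_i]$ with all $N_i\ge1$, and let $N=(N_i)$. Let $V_i$
have basis $x_{i,0},\dots,x_{i,N_i}$, and put $V=\bigotimes_{i\in A}V_i$. An order
ideal $E\subseteq\Pi$ gives a subspace $\langle E\rangle\subseteq V$, spanned by
the $\bx_c$ with $c\in E$, which generates a radical Borel-fixed ideal $J_E$. A
\textbf{deformation of $E$} is the span $W\subseteq V\otimes R$ of the generators
\eqref{Triangular} of a deformation of $J_E$.

Given a deformation of $J$ and a cell $Q$, keep the $f_c$ with $c\in D\cap Q$ and
delete their terms outside $Q$. By the shape of \eqref{Triangular}, the
commutation equations are inherited. So this \textbf{truncation} is a deformation
of $D\cap Q$.

The rings representing deformations are positively graded, so identities between
deformations may be checked over Artinian local rings, where $B$ acts.
\end{notation}

An \textbf{anchor} of a proper cell $[c,c']$, with respect to $E$, is a pair
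$(i,w)$ such that $i$ is a direction, $c_i\ne w\le c'_i$, $c[i\to w]\in E$ and
$c'[i\to w]\notin E$.

\begin{lemma}\label{Tangent}
Let $\tau$ be a first-order deformation of $E$. For a proper cell $[c,c']$, let
$\tau(c,c')$ be the coefficient of $\bx_{c'}$ in $\tau(\bx_c)$.
\begin{enumerate}
\item Adjacent proper cells have the same coefficient.
\item If $[c,c']$ has an anchor, then $\tau(c,c')=0$. This is the case if it has at
least two directions and is not a form.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\tau$ has weight $\bx_{c'}/\bx_c$. For (1), apply $\tau$ to
$\sigma(c,c\pm e_j)$. For an anchor $(i,w)$, the syzygy $\sigma(c,c[i\to w])$ gives
$\tau(c,c')x_{i,w}\bx_{c'}=0$, and this monomial is standard. Finally, suppose that
$i\neq j$ are directions and $c+e_i\in E$. If $c[j\to c'_j]\in E$, then $(j,c'_j)$
is an anchor. Otherwise $(i,c_i+1)$ is one.
\end{proof}

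\begin{lemma}\label{Product}
Let $A=A'\sqcup A''$, and let $E=E'\times E''\subseteq\Pi'\times\Pi''$ be nonempty,
with $e_j\in E$ for all $j\in A''$. Then every deformation $W$ of $E$ equals
$W'\otimes W''$, where $W'$ and $W''$ are its truncations to $\Pi'\times0$ and
$0\times\Pi''$.
\end{lemma}

\begin{proof}
The module $W'\otimes W''$ is a deformation of $E$ with the same two truncations.
By induction on the length of the base, it suffices to show that a first-order
deformation $\tau$ with trivial truncations is zero. Suppose $\tau(c,c')\ne0$. If
the directions of $[c,c']$ all lie in $A'$, or all lie in $A''$, a path moves this
cell into $\Pi'\times0$ or $0\times\Pi''$, contradicting Lemma~\ref{Tangent}(1).

Otherwise the cell is a form, by Lemma~\ref{Tangent}(2), so the $A'$-part of $c'$
is not in $E'$. Moving along a path, we may assume $c_j=0$ for all $j\in A''$ that
are not directions. For a direction $j\in A''$ we also have $c_j=0$, as otherwise
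$(j,0)$ is an anchor. But then $c+e_j\in E$, and the cell is not a form.
\end{proof}

\begin{lemma}\label{Pin}
Let $W$ be a deformation of $E$, where $N\notin E$ and $N-e_i\in E$. Define a
functional $p_i$ on $V_i\otimes R$ by $p_i(x_{i,N_i})=1$ and
$p_i(x_{i,w})=p(N[i\to w],N)$ for $w<N_i$. Then
\[
\ker p_i=\Big\{\ell\,:\,\ell\otimes\bigotimes_{j\ne i}V_j\subseteq W\Big\}.
\]
\end{lemma}

\begin{proof}
Let $m=\prod_{j\ne i}x_{j,N_j}$. By \eqref{Triangular}, we have $\ell m\in W$ if and
only if $p_i(\ell)=0$. Multiplication by $m$ preserves the index of every monomial of
$V$, so it is injective on $(V\otimes R)/W$ inside the quotient ring. If
$\ell m\in W$ and $m'\in\bigotimes_{j\neq i}V_j$, then $\ell m'm$ lies in the ideal
generated by $W$, and hence $\ell m'\in W$.
\end{proof}

\begin{definition}[Diagrams]
A \textbf{diagram} on $\Pi$ is a finite set of \textbf{positions} $\alpha$, with
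order ideals $E_\alpha\subseteq\Pi$, called \textbf{shapes}, and a preorder $\to$
such that $\alpha\to\beta$ implies $E_\alpha\subseteq E_\beta$. A
\textbf{deformation} of the diagram consists of deformations $W_\alpha$ of the
$E_\alpha$ such that $W_\alpha\subseteq W_\beta$ whenever $\alpha\to\beta$.
\end{definition}

\begin{definition}[Windows]
A \textbf{window} is a nonempty set $A$ of blocks, together with intervals
$[u_i,v_i]$, where $u_i<v_i<n_i$, for $i\in A$. We shift indices to identify their
product with $\Pi$, and denote the window by $\Pi$. Each proper cell determines a
window.

Partition $\{0,\dots,n_i\}$ into $[u_i,v_i]$ and singletons if $i\in A$, and into
singletons otherwise. The products of these parts are the \textbf{cells of the
window}. They are the positions of a diagram. The shape $E_Q$ is the product of
$D\cap Q$ with the intervals $[0,N_i]$ for $i\in A\setminus A(Q)$, and $Q\to Q'$
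if each part of $Q'$ is equal to or below the corresponding part of $Q$.
\end{definition}

Let $\cO_\Pi\subseteq\cO$ be the sum of the graded pieces whose weights involve only
variables of the window. If such a weight is a product of two positive weights, both
have the same property. So a minimal presentation of $\cO_\Pi$ consists of those
minimal generators and relations of $\cO$ that have these weights. In particular,
$\cO_\Pi$ is a polynomial ring if $\cO$ is. For the largest window, $\cO_\Pi=\cO$.

\begin{prop}\label{Window}
The ring $\cO_\Pi$ represents the deformations of the diagram of $\Pi$. The
universal module $W_Q$ is the truncation to $Q$, tensored with the $V_i$ for
$i\in A\setminus A(Q)$.
\end{prop}

\begin{proof}
We obtain $\cO_\Pi$ from $\cO$ by setting $p(c,c')=0$ unless $c$ and $c'$ lie in the
same cell of the window. The equations $[X_w,X_{w'}]=0$ with $w,w'$ in one part say
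that each truncation is a deformation. If $w<w'$ lie in different parts, then
$X_{w'}X_w(m)=x_{i,w'}X_w(m)$. So the equation reads $X_w(f_c)=0$, where
$\bx_c=x_{i,w'}m$. These equations express the inclusions $W_Q\subseteq W_{Q'}$ for
cells that differ only in block $i$. Finally, by Lemma~\ref{Product}, every
deformation of $E_Q$ comes from a deformation of $D\cap Q$.
\end{proof}

The truncation to a form $G$ is spanned by one element $g_G$, normalized as in
\eqref{Triangular}. By Proposition~\ref{Window}, it depends only on $[G]$, and it
lies in $W_Q$ for every neighbor $Q$. Applying Lemma~\ref{Product} to a neighbor
that splits $G$, with $E'=\{0\}$, we get
\begin{equation}\label{Factor}
g_G=g_{G'}\,g_{G''}\qquad\text{if $G$ splits with factors $G',G''$.}
\end{equation}

A marking $\varphi$ of $A$ is \textbf{admissible} for $\Pi$ if each $\varphi_i$ is a
pin of a cell of the window. Lemma~\ref{Pin} then gives functionals $p_i$, and we
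put $P_\varphi=\bigotimes p_i$, a functional on $V\otimes\cO_\Pi$. If we omit
directions or raise lower endpoints of the window, the marking remains admissible
and the $p_i$ are restricted.

\begin{prop}\label{Sound}
If an admissible marking $\varphi$ lies on a proper cell $Q$ of the window, then
$P_\varphi(W_Q)=0$.
\end{prop}

\begin{proof}
We follow the recursion of Definition~\ref{LiesOn}, working in the window
determined by $Q$. If $Q$ is a form, the three alternatives are handled by the
definition of $p_i$, by the inclusion of $g_Q$ in the module of a neighbor, and by
\eqref{Factor}.

Otherwise, by induction, $P_\varphi$ kills the generator $f_c$ of $W_Q$ for every
maximal $c\in E_Q$, in every deformation $\xi$ of the diagram. Work over an Artinian
local ring and let $b\in B$. By Lemma~\ref{Pin}, the formation of $\ker P_\varphi$
commutes with $b$. Applying the hypothesis to $b^{-1}\xi$, we find an element of
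$W_Q\cap\ker P_\varphi$ that reduces to $b\,\bx_c$ modulo the maximal ideal. The
vectors $b\,\bx_c$ span $\langle E_Q\rangle$, so Nakayama's lemma concludes the
proof.
\end{proof}

\section{Obstructions}\label{SecObstructions}

In this section, we show that an obstruction which is an eigenvector of $B$ can only
come from positions of shape $\{0\}$.

\begin{notation}[Defects]
Fix a diagram on $\Pi$. Let $(\cP,\fm)$ be the completed local ring of the product
of Grassmannians of $V$ at the point $(\langle E_\alpha\rangle)_\alpha$, and let
$\fa\subseteq\cP$ define the deformations of the diagram. The kernel $K$ of
$\fa/\fm\fa\to\fm/\fm^2$ is the space of minimal relations of $\cP/\fa$. It is a
finite-dimensional $B$-module. A \textbf{defect} is a linear functional $\omega$ on
$\fa/\fm\fa$. It is \textbf{trivial} if it vanishes on $K$.

Over $\cP/\fm\fa$, the tautological subspaces satisfy flatness and the inclusions up
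to errors with coefficients in $\fa/\fm\fa$. Applying $\omega$ to these errors gives
maps
\[
\omega_\alpha:\mathrm{Syz}(J_{E_\alpha})\to\kk[\bx]/J_{E_\alpha},\qquad
\omega_{\alpha\beta}:\langle E_\alpha\rangle\to V/\langle E_\beta\rangle
\quad(\alpha\to\beta),
\]
where $\kk[\bx]=\mathrm{Sym}(\bigoplus V_i)$. Here $\omega_\alpha$ is the usual
obstruction cocycle, obtained by evaluating lifted syzygies on lifted generators. It
is $\kk[\bx]$-linear and kills Koszul syzygies. These maps determine $\omega$, and
depend on it linearly and $B$-equivariantly. For $\alpha\to\beta\to\gamma$ and a
syzygy $\sigma=\sum s_c[c]$ of $J_{E_\alpha}$, their construction gives
\begin{equation}\label{Cocycle}
\omega_{\alpha\gamma}=\omega_{\alpha\beta}+\omega_{\beta\gamma},\qquad
\omega_\alpha(\sigma)-\omega_\beta(\sigma)=\sum s_c\,\omega_{\alpha\beta}(\bx_c),
\end{equation}
modulo $\langle E_\gamma\rangle$ and $J_{E_\beta}$ respectively. The trivial defects
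are those that factor through $\fm/\fm^2$. Thus they are the defects $\delta\eta$
attached to families of linear maps
$\eta_\alpha:\langle E_\alpha\rangle\to V/\langle E_\alpha\rangle$ by
\[
(\delta\eta)_\alpha(\sigma)=\sum s_c\,\eta_\alpha(\bx_c),\qquad
(\delta\eta)_{\alpha\beta}=\eta_\alpha-\eta_\beta .
\]
\end{notation}

\begin{lemma}\label{Weights}
A nontrivial homogeneous defect has weight $\bx_{c'}/\bx_c$ for some $c\prec c'$ in
$\Pi$.
\end{lemma}

\begin{proof}
The weight is that of a minimal relation, so it is positive. The claim is clear if
some $\omega_{\alpha\beta}$ is nonzero. Otherwise some $\omega_\alpha$ maps an
elementary syzygy $\sigma$, of degree $x_{i,w}x_{i,w'}m$, to a nonzero multiple of a
standard monomial $\nu=x_{i,s}x_{i,s'}m'$ with $s\le s'$. It suffices to show that
$\{s,s'\}$ meets $\{w,w'\}$, so suppose it does not.

If $x_{i,s}m\in J_{E_\alpha}$, then $x_{i,s}\sigma$ is a combination of two elementary
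syzygies whose degrees miss $x_{i,w}$ or $x_{i,w'}$. These are killed for weight
reasons, whereas $x_{i,s}\nu$ is standard. If $x_{i,s}m\notin J_{E_\alpha}$, then
$m\nu$ is standard, because by positivity it has the same index as $x_{i,s}m$. But
$m\sigma$ is a Koszul syzygy. Both cases are contradictory.
\end{proof}

Let $\partial_{i,w}\in\mathrm{Lie}(B)$ be the derivation that sends $x_{i,w}$ to
$x_{i,w-1}$ and kills the other variables. A defect $\omega$ is \textbf{extremal} if
it has weight $\bx_N/\bx_0$ and all the $\partial_{i,w}\omega$ are trivial. Only
\textbf{proper} positions, those with $0\in E_\alpha$ and $N\notin E_\alpha$,
contribute in this weight. For proper $\alpha\to\beta$, the map
$\omega_{\alpha\beta}$ is determined by the scalar $L(\alpha,\beta)$ with
$\omega_{\alpha\beta}(\bx_0)=L(\alpha,\beta)\,\bx_N$. By \eqref{Cocycle}, $L$ is
additive under composition. We call a position \textbf{thick} if its shape is not
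$\{0\}$.

\begin{lemma}\label{Extremal}
Let $|A|\ge2$ and let $\omega$ be extremal. After subtracting a trivial defect, all
the $\omega_\alpha$ vanish, and $\omega_{\alpha\beta}=0$ for all thick $\alpha,\beta$.
\end{lemma}

\begin{proof}
A position of shape $\{0\}$ has no syzygies. Let $\alpha$ be thick and proper, with
shape $E$. The map $\omega_\alpha$ kills all syzygies whose degree is not divisible by
$\bx_0$. So it is determined by its values on the syzygies
$\sigma_{i,w}=\sigma(0,we_i)$. Such a value is a multiple of $x_{i,w}\bx_N$, which is
standard exactly when $(i,w)$ is an anchor of $[0,N]$. We call the coefficient the
\emph{label} of the anchor.

\emph{Step 1. Two anchors $(i,w)$ and $(j,w')$ have the same label if $i=j$, or if
$N[i\to w][j\to w']\notin E$.}
The syzygy $\rho=x_{j,w'}\sigma_{i,w}-x_{i,w}\sigma_{j,w'}$ is mapped to the difference
of the labels times a standard monomial. If $i=j$, then $\rho$ is a multiple of
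$\sigma(we_i,w'e_i)$, which is killed. Let $i\ne j$ and $c=we_i+w'e_j$. If $c\in E$,
then $\rho$ is a combination of $\sigma(we_i,c)$ and $\sigma(w'e_j,c)$, which are killed.
If $c\notin E$, the Koszul syzygy that is a multiple of $\rho$ is mapped to the
difference of the labels times the standard monomial $\bx_c\bx_N$. In each case the
difference is zero.

\emph{Step 2. All labels are equal.}
If some $N_je_j$ lies in $E$, Step 1 compares the anchor $(j,N_j)$ with every other
anchor. Assume that none does, and choose $i$ with $e_i\in E$. Then $N_i\ge2$,
$N[i\to0]\notin E$, and $(i,1)$ is an anchor. Subtract a trivial defect to make its
label zero. Let $\partial=\partial_{i,1}$ and write $\partial\omega=\delta\eta$, with
$\eta$ of weight $\bx_N/\bx_{e_i}$. Since $\partial\sigma_{i,1}=0$, evaluating on
$\sigma_{i,1}$ gives $x_{i,0}\eta_\alpha(\bx_{e_i})=0$. Hence $\eta_\alpha=0$ and
$(\partial\omega)_\alpha=0$.

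Let $(j,w)$ be an anchor. If $j=i$ or $e_i+we_j\notin E$, its label is zero by Step 1.
Otherwise $\sigma'=\sigma(e_i,e_i+we_j)$ satisfies $\omega_\alpha(\sigma')=0$ and
$\partial\sigma'=\sigma_{j,w}$. So
$\omega_\alpha(\sigma_{j,w})=-(\partial\omega)_\alpha(\sigma')=0$.

\emph{Step 3. The inclusions.}
By Step 2 we may assume that all the $\omega_\alpha$ vanish. Let $\alpha\to\beta$ be
thick and proper. If they have a common anchor $(i,w)$, then \eqref{Cocycle} applied to
$\sigma_{i,w}$ gives $L(\alpha,\beta)=0$. Otherwise no $N_je_j$ lies in $E_\alpha$, and
for $i$ as in Step 2 we have $N[i\to1]\in E_\beta$. Write
$\partial_{i,1}\omega=\delta\eta$. Then $\eta_\alpha$ and $\eta_\beta$ are first-order
deformations. The cell $[e_i,N]$ has the anchor $(i,0)$ for $E_\alpha$, and it is not a
form for $E_\beta$. So $\eta_\alpha$ and $\eta_\beta$ vanish by Lemma~\ref{Tangent}. As
$(\partial_{i,1}\omega)_{\alpha\beta}(\bx_{e_i})=-L(\alpha,\beta)\bx_N$, we are done.
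\end{proof}

\begin{lemma}\label{Shrink}
Let $\omega$ be normalized as in Lemma~\ref{Extremal}, let $i\in A$, and put
$N'=N-e_i$. There is a first-order deformation $\eta$ of the subdiagram of thick
positions with the following property. If $E_\alpha=\{0\}$, and $\alpha\to\beta$ and
$\alpha\to\gamma$ with $\beta,\gamma$ thick and $N'\notin E_\beta\cup E_\gamma$, then
\[
L(\alpha,\beta)-L(\alpha,\gamma)=\eta_\gamma(0,N')-\eta_\beta(0,N').
\]
This difference is zero if $N'$ has at least two nonzero coordinates and each of
$E_\beta,E_\gamma$ contains a nonzero element of $[0,N']$.
\end{lemma}

\begin{proof}
Write $\partial_{i,N_i}\omega=\delta\eta$. This defect vanishes on the thick positions,
so $\eta$ is a first-order deformation there. Evaluating on $\bx_0$ gives
$L(\alpha,\beta)=\eta_\alpha(0,N')-\eta_\beta(0,N')$, and likewise for $\gamma$. The last
claim is Lemma~\ref{Tangent}(2).
\end{proof}

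\section{Proof of the main theorem}\label{SecProof}

In this section, we show that the conditions are sufficient, and then that they are
necessary.

\begin{prop}\label{Sufficient}
If $D$ satisfies \textup{(C1)}, \textup{(C2)} and \textup{(C3)}, then $\cO$ is a
polynomial ring.
\end{prop}

\begin{proof}
Otherwise, choose a minimal window $\Pi$ such that $\cO_\Pi$ is not a polynomial ring.
Consider any diagram on $\Pi$ whose deformations are represented by the graded ring
$\cO_\Pi$. Then $K\neq0$, so its dual contains an eigenvector of $B$, which we extend to
a nontrivial homogeneous defect $\omega$. By Lemma~\ref{Weights} and the minimality of
$\Pi$, its weight is $\bx_N/\bx_0$. Thus $\omega$ is extremal. We reach a contradiction
by showing that, for a suitable diagram, every extremal defect is trivial.

\emph{One direction.}
Add to the diagram of $\Pi$ the arrows in both senses between adjacent segments of equal
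height. This does not change the deformations. All the $\omega_\alpha$ vanish, since the
ideals are linear. So we need a function $\eta$ on the proper segments with
$L(Q,Q')=\eta(Q)-\eta(Q')$ for adjacent $Q\to Q'$.

Divide the proper segments into connected sets of constant height, as large as possible,
and define $\eta$ on one set at a time, in order of decreasing height. Let $Y$ be the union
of the sets already treated, and let the next set have height $h$. Restricted to the
interval $[h-1,N]$, it is the class of a linear form $G$, and $\Up(G)\subseteq Y$. By
additivity, the function $Q\mapsto L(G,Q)+\eta(Q)$ is constant along paths in $\Up(G)$.
By (C1), it is constant on the neighbors of $G$ in any one component of $Y$. Changing
$\eta$ by a constant on each component of $Y$, we make it zero on all neighbors. Then
$\eta(G')=L(G',G)$, for $G'\in[G]$, extends $\eta$.

\emph{At least two directions.}
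The positions of shape $\{0\}$ are the cells of the window that are forms with directions
$A$. Choose a representative $G$ of each class, and enlarge the diagram as follows.
\begin{enumerate}
\item Add arrows in both senses between the members of $[G]$.
\item If $G$ splits, fix one factorization $g_G=g'g''$ as in \eqref{Factor}, with
$A=A'\sqcup A''$ and $V=V'\otimes V''$. Add positions $C',C'',C$ carrying the modules
$g'\otimes V''$, $V'\otimes g''$ and their sum, with arrows $G\to C'\to C$ and
$G\to C''\to C$.
\item If $G$ is unsplit and two neighbors $Q,Q'$ are linked by a marking $\varphi$, add a
position of shape $\Pi\setminus\{N\}$ carrying $\ker P_\varphi$. This module contains
$W_Q$ and $W_{Q'}$ by Proposition~\ref{Sound}.
\item Add all arrows between thick positions for which the inclusion holds over $\cO_\Pi$.
\end{enumerate}
The new positions are thick and proper. In any deformation of the enlarged diagram, their
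modules are forced to be the stated ones: for $C'$ and $C''$ by Lemma~\ref{Product}, for
$C$ by comparing ranks, and in (3) by Lemma~\ref{Pin}. So the enlarged diagram is still
represented by $\cO_\Pi$.

Normalize $\omega$ as in Lemma~\ref{Extremal}. By additivity, $L(G,\beta)=L(G,\gamma)$
whenever $G\to\beta\to\gamma$ with $\beta,\gamma$ thick and proper. Every arrow from $G$
to a thick proper position factors through a neighbor of $G$, through $C'$, or through
$C''$. It therefore suffices to show that $L(G,-)$ takes a single value $t$ on these.
Indeed, then $\omega=\delta\eta$, where $\eta_{G'}(\bx_0)=(t+L(G',G))\,\bx_N$ for
$G'\in[G]$, and $\eta$ is zero on the thick positions. Note that a neighbor $Q$ fails to
be pinned in a direction $i\in A$ exactly when $N-e_i\notin E_Q$.

\emph{Suppose that $G$ is unsplit.}
Then the shape of each neighbor contains all the $e_j$. By (C3), it suffices to compare
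linked neighbors $Q,Q'$. If they are linked by a marking, they have arrows to a common
thick proper position, and we are done. Otherwise $N'=N-e_i\notin E_Q\cup E_{Q'}$ for some
$i$, and Lemma~\ref{Shrink} gives equality unless $N'$ has only one nonzero coordinate.

In that case $A=\{i,j\}$, and the faces $Q_{\{j\}}$ and $Q'_{\{j\}}$ are neighbors of the
linear form $G_{\{j\}}$. By (C1), they are joined by a path of segments of height at least
two. These segments lie in thick cells of the window. So the corresponding coefficient of
the first-order deformation $\eta$ of Lemma~\ref{Shrink} is constant along the path, and
again $L(G,Q)=L(G,Q')$.

\emph{Suppose that $G$ splits.}
Put $t=L(G,C)=L(G,C')=L(G,C'')$, and let $Q$ be a neighbor. If $Q$ is pinned in all
directions, with pins $\varphi$, then $W_Q=\ker P_\varphi$ by Lemma~\ref{Pin}. By (C2) and
Proposition~\ref{Sound}, we have $C'\to Q$ or $C''\to Q$. So $L(G,Q)=t$.

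Now let $N'=N-e_i\notin E_Q$, say with $i\in A'$, and assume that $N'$ has a nonzero
coordinate in $A'$. Then Lemma~\ref{Shrink} applies to $Q$ and $C''$, unless $N_i=1$ and
$E_Q=\{0,e_i\}$. In the latter case $W_Q=V_i\otimes h$ by Lemma~\ref{Product}. Since
$g_G\in W_Q$, the element $h$ is divisible by $g''$, so $Q\to C''$. Either way $L(G,Q)=t$.

In the remaining case, each direction $i$ in which $Q$ is not pinned satisfies $N_i=1$ and
$\{i\}\in\{A',A''\}$. Two such directions would force $E_Q=\{0\}$. So there is just one,
say with $A'=\{i\}$, and $\Pi\setminus E_Q=\{N,N-e_i\}$. By Lemma~\ref{Product},
$W_Q=V_i\otimes W''$, and $g''\in W''$. Thus $C''\to Q$ and $L(G,Q)=t$.
\end{proof}

For the converse, we examine linear forms and unsplit forms separately.

\begin{lemma}\label{Linear}
Let $G$ be a linear form, with window $\Pi=[0,N]$.
\begin{enumerate}
\item If $\cO_\Pi$ is a polynomial ring, then two neighbors of $G$ that are joined by a path
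avoiding $[G]$ are joined by a path in $\Up(G)$.
\item If $\varphi$ is admissible and $P_\varphi(g_G)=0$, then $\varphi\in[G]$ or
$P_\varphi(W_Q)=0$ for some neighbor $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x_0,\dots,x_N$ for the basis of $V$. Let $F_h=\langle x_0,\dots,x_{h-1}\rangle$,
$g_1=x_0+\dots+x_{N-1}$ and $g_2=g_1+x_N$. Given a choice $g(Q)\in\{g_1,g_2\}$ for each
$Q\in Z=[G]\cup\Up(G)$, assign to each segment $Q$ of the window, of height $h$, the subspace
\[
F_{h-1}+\kk\,g(Q)\quad\text{if }Q\in Z,\qquad\qquad F_h\quad\text{if }Q\notin Z.
\]
A step to a proper segment that does not decrease the height cannot leave $Z$, and a step
that preserves the height cannot enter $Z$. So all inclusions between adjacent segments hold,
except between members of $Z$ with different choices.

(2) Let $\varphi$ be the pin of the segment $M$, which has height $N$. Choosing $g_2$
throughout gives a point of $\Spec\cO_\Pi$. If $M\notin Z$, then $P_\varphi(g_G)=1$ at this
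point. Hence $M\in Z$. If $M\in[G]$, then $N=1$ and $M=\varphi$. If $M\in\Up(G)$, then
$W_Q\subseteq W_M=\ker P_\varphi$ for some neighbor $Q$.

(1) Let $\theta=x_N/x_0$, and let $\cO^-$ be the ring defined by the coefficients and the
inclusion equations of weights other than $\theta$. All these weights properly divide
$\theta$ in the monoid of positive weights, and $\cO^-$ agrees with $\cO_\Pi$ in the weights
that properly divide $\theta$. So $\cO^-$ has no minimal relations, and $\cO_\Pi$ is a
polynomial ring over it. Consequently, any solution of the equations of weights other than
$\theta$ becomes a solution of all equations after changing the coefficients $p(0,N)$.

Let $Q,Q'$ be neighbors in different components of $\Up(G)$. Choose $g_2$ on the component of
$Q'$, and $g_1$ on the rest of $Z$. The only equations that fail have weight $\theta$, and they
are those between $[G]$ and that component. The required change of $p(0,N)$ must therefore be
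the same at $Q$ as on $[G]$, different at $Q'$, and constant along paths avoiding $[G]$. So no
such path joins $Q$ to $Q'$.
\end{proof}

\begin{lemma}\label{Unsplit}
Assume that $\cO$ is a polynomial ring. Let $G$ be an unsplit form with at least two directions
and window $\Pi$. Let $F$ be an algebraic closure of the fraction field of $\cO_\Pi$. For each
neighbor $Q$, let $X_Q\subseteq\prod_{i\in A}\mathbb P_F^{N_i}$ be the zero set of $W_Q$.
\begin{enumerate}
\item Any two neighbors of a linear face of $G$ are joined by a path avoiding the class of that
face.
\item The sets $X_Q$ are nonempty, and their union is connected if $G$ has a neighbor.
\item If $\varphi$ is admissible and $P_\varphi(g_G)=0$, then $P_\varphi(W_Q)=0$ for some
neighbor $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=\bigcap_QE_Q$, the intersection over all neighbors, with $E=\Pi$ if there are none. As
$G$ is unsplit, $E$ contains all the $e_i$. This has the following consequences for each form
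$[0,c]\subseteq G$. Its class consists of the corresponding subcells of the members of $[G]$.
Its neighbors are the corresponding subcells of the neighbors $Q$ with $c\notin E_Q$. In
particular, it is unsplit.

Let $\cO'$ represent the deformations of the diagram of $\Pi$ with $[G]$ removed, and let $T'$ be
its tangent space at the origin. The fiber of $\Spec\cO_\Pi\to\Spec\cO'$ over a point is the set
of $g\in\bigcap_QW_Q$ in which $\bx_0$ has coefficient $1$. For $g$ in the fiber over the origin,
define
\[
\Phi_g:T'\to\coker\Big(V\to\bigoplus_QV/\langle E_Q\rangle\Big),\qquad
\tau\mapsto(\tau_Q(g))_Q .
\]
The tangent space of $\Spec\cO_\Pi$ at $g$ has dimension $\dim T'+|E|-1-\rank\Phi_g$. Since
$\cO_\Pi$ is a polynomial ring, $\rank\Phi_g$ does not depend on $g$.

A vector of $T'$ of weight $x_{i,b}/x_{i,a}$ is a function, constant along paths, on the proper
segments with $i$-th interval $[a,b]$ that are not contained in a member of $[G]$. Group the
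neighbors of $[0,be_i]$ according to whether a path avoiding its class joins them, and let
$m(i,b)$ be the number of groups. By Lemma~\ref{Tangent}(2), only the weights $x_{i,b}/x_{i,0}$
contribute to $\Phi_{\bx_0}$. Hence
\[
\rank\Phi_{\bx_0}=\sum_{i,b}\max\{m(i,b)-1,\,0\}.
\]

Suppose that $m=m(i,b)\ge2$, with $b$ minimal. Then $b\ge2$. Replace $G$ by $[0,be_i+e_j]$ for
some $j\ne i$, so that $\rank\Phi_{\bx_0}=m-1$. Let $g=\bx_0+\bx_{e_i}+\bx_{e_j}$. A function
$\chi$ as above for the interval $[0,b]$ gives a vector $\tau$ of weight $x_{i,b}/x_{i,0}$. Its
restriction to the segments of height at least two gives a vector $\tau'$ of weight
$x_{i,b}/x_{i,1}$. For a neighbor $Q$ with $be_i\notin E_Q$, we have
\[
\tau_Q(g)=\chi(Q_{\{i\}})\,(\bx_{be_i}+\bx_{be_i+e_j}),\qquad
\tau'_Q(g)=\chi(Q_{\{i\}})\,\bx_{be_i}.
\]
So $\rank\Phi_g\ge2(m-1)>m-1$, a contradiction. This proves (1), and shows that
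$\Phi_{\bx_0}=0$.

It follows that $\cO'\to\cO_\Pi$ is injective on cotangent spaces at the origin. So minimal
homogeneous generators of $\cO'$ extend to free generators of $\cO_\Pi$, and $\cO_\Pi$ is a
polynomial ring over $\cO'$ in $|E|-1$ variables. Therefore, over $F$, the space
$W=\bigcap_QW_Q$ has dimension $|E|$. Comparing initial ideals,
\[
J_E\subseteq\mathrm{in}\big((W)\big)\subseteq\mathrm{in}\Big(\bigcap_Q(W_Q)\Big)
\subseteq\bigcap_QJ_{E_Q}=J_E .
\]
Thus $W$ has zero set $\bigcup_QX_Q$, and the scheme $X$ that it defines degenerates flatly to
the scheme of $J_E$. If $G$ has a neighbor, the latter scheme is reduced and connected, because
all its components contain the point where only the $x_{i,N_i}$ are nonzero. By semicontinuity of
$h^0$ of the structure sheaf, $X$ is connected. Each $X_Q$ is nonempty, as it degenerates in the
same way. This proves (2).

For (3), the members of $[G]$ have no pins, so $P_\varphi$ is defined over $\cO'$. Hence it kills
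the whole fiber over the $F$-point of $\Spec\cO'$, and this fiber spans $W$. So the point
$(p_i)_{i\in A}$ lies on $X$, and therefore on some $X_Q$.
\end{proof}

We can now prove the converse of Proposition~\ref{Sound} in the smooth case, and then the main
theorem.

\begin{prop}\label{Complete}
Assume that $\cO$ is a polynomial ring. If $\varphi$ is admissible, $Q$ is a proper cell of the
window, and $P_\varphi(W_Q)=0$, then $\varphi$ lies on $Q$.
\end{prop}

\begin{proof}
We use induction along the recursion of Definition~\ref{LiesOn}. If $Q=[u,v]$ is not a form, then
$P_\varphi$ kills $g_{[c,v]}$ for every maximal $c\in D\cap Q$. If $Q$ is a split form, then
$P_\varphi$ kills one of the factors in \eqref{Factor}, since $\cO$ is a domain. For the other
forms, use Lemma~\ref{Linear}(2) and Lemma~\ref{Unsplit}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
The conditions imply smoothness by Propositions~\ref{Chart} and \ref{Sufficient}. Irreducibility
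follows, since $\cH$ is connected.

Conversely, let $\cO$ be a polynomial ring. Condition (C1) follows from Lemma~\ref{Linear}(1) and
Lemma~\ref{Unsplit}(1). In the situation of (C2), let $\varphi$ consist of the pins of $Q$. Then
$g_{G'}g_{G''}\in W_Q=\ker P_\varphi$. So $P_\varphi$ kills one factor, and
Proposition~\ref{Complete} applies.

For (C3), by Lemma~\ref{Unsplit}(2) it suffices to show that $Q$ and $Q'$ are linked whenever
$X_Q$ meets $X_{Q'}$. We may assume that in each direction at least one of them is pinned. Choose
such a pin $\varphi_i$ for each $i$. By Lemma~\ref{Pin}, a common point of $X_Q$ and $X_{Q'}$ has
$i$-th coordinate $p_i$. So $P_\varphi$ kills $W_Q$ and $W_{Q'}$, and $\varphi$ lies on both cells
by Proposition~\ref{Complete}.
\end{proof}

\section{Picard rank three and the classification of rings}\label{SecSmall}

In this section, we remove the recursion from the criterion when $r=3$, and we prove
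Theorem~\ref{Rings}. Given a form with a direction $y$, a \textbf{$y$-segment} means a segment with
the same $y$-interval as the form.

\begin{thm}\label{RankThree}
Let $r=3$. Then $\cH$ is singular if and only if one of the following occurs.
\begin{enumerate}
\item A split form $G$ has a neighbor that is pinned in all directions of $G$.
\item An unsplit form with at least two directions has neighbors $Q,Q'$ with a common direction $y$,
such that each of them contains a proper $y$-segment, while the $y$-segment starting at the
componentwise minimum of $Q\cup Q'$ is contained in $D$.
\end{enumerate}
\end{thm}

\begin{proof}
Name the directions $x,y,z$, and identify each $y$-segment with its coordinates $(a,c)$ in the
$(x,z)$-plane. Heights decrease weakly in $a$ and in $c$, and a path meets every diagonal
$c-a=\text{constant}$ between its endpoints. Hence:
\begin{equation}\label{Barrier}
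\parbox{0.85\textwidth}{if $(a,c)$ is contained in $D$ and $(a+1,c+1)$ has height at most $h$, then no
path of segments of height greater than $h$ crosses the diagonal through them.}
\end{equation}
A form with three directions has at most three neighbors $Q_x,Q_y,Q_z$, where $Q_i$ lacks direction
$i$. We put its smallest element at the origin and set $d=1$. For a form with directions $x,y$, we
arrange that the members of its class start at $(0,0,c)$ for $-d<c\le0$. Its possible neighbors are
the translate $Q_z$ at $z=-d$ and, for each member, a segment $Q_x$ at $x=-1$ and a segment $Q_y$ at
$y=-1$.

\emph{Suppose that (1) occurs.}
We may assume that $G$ has directions $x,y$ and that the neighbor is $Q_z$. The segment $(0,-d)$ is
contained in $D$, and $(1,1-d)$ has height $0$. By \eqref{Barrier}, no path joins the factor
$G_{\{y\}}$ to the segment $(N_x,-d)$ that carries the $y$-pin. The same holds for $x$, so (C2) fails by
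Remark~\ref{Segments}.

\emph{Suppose that (2) occurs.}
Call such a pair of neighbors \emph{bad}, and let $G$ be a smallest form with a bad pair. Assume (C1).
We show that (C3) fails. After renaming, $x,y\in A(G)$, $Q=Q_z$, and $Q'$ is a cell $Q_x$ starting at
$(-1,0,c_0)$. Let $(a,-d)$ and $(-1,c)$ be the first proper $y$-segments of $Q$ and $Q'$.

If $a=0$ and $c=c_0$, these are neighbors of $G_{\{y\}}$. The segment $(-1,-d)$ is contained in $D$ and
$(0,1-d)$ has height $1$, so \eqref{Barrier} contradicts (C1). The case $c>c_0$ requires three directions,
and then $x$ and $z$ play symmetric roles. So we may assume $a\ge1$.

The pair stays bad if we shrink $G$ so that $N_x=a$, $N_z=c-c_0$, and $N_y$ is the larger of the heights
of the two segments. By minimality, these equalities hold for $G$. So in each direction of $G$, one of
$Q,Q'$ is pinned. By Remark~\ref{Segments}, a link would give a path between $(a,-d)$ and $(-1,c)$. This
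contradicts \eqref{Barrier} at $(0,-d)$. Thus no bad pair of neighbors of $G$ is linked.

Every neighbor $Q_x$ forms a bad pair with $Q_z$. If there is a neighbor $Q_y$, it contains a proper
$x$-segment or a proper $z$-segment. The second alternative requires three directions, and then
$a,c\ge1$, so by symmetry we may assume the first. Now $Q_z$ contains a proper $x$-segment, because
$(0,N_y,-d)\in D$. The $x$-segment starting at $(0,-1,-d)$ lies in $D$, because $(N_x,0,-d)\in D$. So
$Q_y$ also forms a bad pair with $Q_z$. Hence $Q_z$ is linked to no other neighbor, and (C3) fails.

\emph{Suppose that neither occurs.}
Then (C2) is vacuous. The proper segments of a window with one direction form an order-convex subset of
the plane, so every closed path is a sum of unit squares of proper segments. By additivity, the sum of
$L$ around such a square is zero, so every extremal defect is trivial. As in the first paragraph of the
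proof of Proposition~\ref{Sufficient}, it follows that $\cO_\Pi$ is a polynomial ring for all these
windows. Lemma~\ref{Linear}(1) now gives the first case of (C1).

In the second case of (C1), the two segments are faces of neighbors of an unsplit form. Since these
neighbors are not a bad pair, the segment at their componentwise minimum is proper. Descending to it from
both sides gives the required path.

For (C3), let $Q\neq Q'$ be neighbors such that in each direction one of them is pinned. They share at most
one direction $y$, and if they do, we may assume that $Q'$ is pinned in it. Each of them is pinned in its
unshared directions. Let $\varphi$ consist of these pins and the $y$-pin of $Q'$. Then $\varphi$ lies on
$Q'$. To see that it lies on $Q$, it remains to treat the last $y$-segment of $Q$, when this is proper. As
the pair is not bad, the $y$-segment $M$ at the minimum of $Q\cup Q'$ is then proper. It lies below the last
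$y$-segment of $Q'$, which has the largest proper height $N_y$. So we can descend from the last $y$-segment
of $Q$ to $M$, and then ascend to the last $y$-segment of $Q'$, without decreasing the height. By
Remark~\ref{Segments}, $Q$ and $Q'$ are linked.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Rings}]
The case $r\le2$ is Example~\ref{RankTwo}. For $(2,1,\dots,1)$ and $(1,\dots,1)$, no form has a neighbor. For
$(n,1,1)$ all forms are linear, so Theorem~\ref{RankThree} applies. For $(2,2,1)$ and $(2,2,2)$, a form with at
least two directions has at most one neighbor. If this neighbor is pinned in all directions, it does not split
the form. So Theorem~\ref{RankThree} applies again.

Every other ring is obtained from one of the three rings of Example~\ref{Singular} by appending variables to
blocks and adding blocks. The extension of the ideal $J$ of that example is radical and Borel-fixed. Its
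deformations whose coefficients have weights in the old variables are exactly the extensions of deformations of
$J$. So the ring $\cO$ of $J$ is a ring $\cO_\Pi$ for the extended ideal. It is not a polynomial ring, by
Theorem~\ref{Main}, and hence the Hilbert scheme of the extended ideal is singular.
\end{proof}

\section{Future directions}

Theorem~\ref{Main} decides smoothness, but it does not describe the smooth schemes globally. The known examples
include Grassmannians and spaces of complete collineations \cite{CS}, and the proof of Lemma~\ref{Unsplit}
suggests that unsplit forms contribute projective bundles.

\begin{question}
Can every smooth Cartwright--Sturmfels Hilbert scheme be constructed from a point by Grassmann bundles, and by
blow-ups and blow-downs with smooth centers, in a way prescribed by $D$?
\end{question}

The passage from Theorem~\ref{Main} to Theorem~\ref{RankThree} relies on the planar statement \eqref{Barrier},
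which is not available for $r\ge4$.

\begin{question}
For each fixed $r\ge4$, is there a description of the minimal singular windows that avoids the recursion of
Definition~\ref{LiesOn}?
\end{question}

\end{document}
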